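\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\se}{\slashed{\varepsilon}}
\newcommand{\sk}{\slashed{k}}
\newcommand{\sll}{\slashed{l}}
\newcommand{\sA}{\slashed{A}}
\newcommand{\sB}{\slashed{B}}
\newcommand{\spp}{\slashed{p}}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title{Complete One-Loop Electroweak Corrections to the Flavor Changing Top Quark Decay $t\to q\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the next-to-leading order electroweak corrections to $t\to q\gamma$ ($q=u,c$) in the dimension-six effective theory of the standard model. All operators that contribute for massless light fermions are included, and the result is given in closed form with exact dependence on the top, $W$, $Z$ and Higgs masses. For a pure photon dipole the width decreases by $0.9\%$ or $1.4\%$, depending on the chirality. The branching ratio decreases by $2.5\%$ or $3.1\%$, against $0.4\%$ from next-to-leading order QCD. The decay also becomes sensitive to the $tqZ$, $tqh$ and four-quark couplings. Electroweak rescattering gives a CP asymmetry of up to $3\%$ for photon and $Z$ dipoles of equal size. The corresponding $t\to qg$ amplitude follows by a substitution.
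\end{abstract}

\maketitle

Flavor changing neutral current (FCNC) decays of the top quark are far too rare in the standard model (SM) to be observed, so any signal would point to new physics (NP)~\cite{AS}. The radiative mode is among the best constrained. ATLAS and CMS now limit $Br(t\to q\gamma)$ at the $10^{-5}$ level~\cite{exp}.

The rate is known at next-to-leading order (NLO) in QCD. Zhang et al.~\cite{ZL} corrected the photon dipole contribution. Drobnak, Fajfer and Kamenik~\cite{DFK,DFKlong} added operator mixing and kinematic cuts, and showed that the decay also probes the gluonic dipole (see also \cite{ZL2}). Ref.~\cite{CZ} gave the NLO QCD corrections in a gauge invariant operator basis. For a pure photon dipole these corrections nearly cancel against those to $t\to bW$, and the branching ratio changes by only $-0.4\%$~\cite{ZL}. Electroweak corrections can therefore be the dominant ones.

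To our knowledge, only parts of them are available. The logarithms follow from the anomalous dimensions of \cite{RGE} and are used in recent fits~\cite{KN}. The finite loops with flavor changing Higgs or vector couplings are known from model studies~\cite{Cordero,models}. The closest calculations are those for light fermions, namely $\mu\to e\gamma$~\cite{CNR,PS} and the one-loop matching at the weak scale~\cite{DS}. Ref.~\cite{PS} also lists the unrenormalized leptonic vertex with full mass dependence, but leaves the correction to the photon dipole itself out of its results. An expansion in the external mass fails for the top quark, which lies above the $W$ and $Z$ thresholds and has a Yukawa coupling of order one.

In this Letter we obtain the complete renormalized one-loop electroweak amplitude for $t\to q\gamma$ and the resulting NLO width. The new ingredients are the dipole insertions at the physical top mass and their combination with the field and parameter renormalization. We rederive the non-dipole terms in the same conventions. The loop calculation and its checks are given in the Appendix.

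{\bf Basis of operators.} We use the operators of \cite{Warsaw}, with couplings normalized as in \cite{DFK}. All Yukawa couplings except $y_t$ are set to zero, and the CKM matrix is set to one. Our convention is $D_\mu=\partial_\mu+ieQA_\mu+\dots$, and we write $m=m_t$ and $g_Z=e/(s_Wc_W)$.

The two chiralities $\chi=L,R$ of the final quark $q$ do not interfere. Let $\psi$ and $\Psi$ be the light and third generation doublets. For $\chi=L$,
\begin{align}
\Lambda^2\mathcal L={}&\sqrt2\,\bar\psi\sigma^{\mu\nu}\big(b^Bg_1B_{\mu\nu}+b^Wg_2\tau^IW^I_{\mu\nu}\nonumber\\
&\qquad+b^gg_sT^aG^a_{\mu\nu}\big)\tilde Ht_R\nonumber\\
&+\sqrt2\,a^h(H^\dagger H-v^2/2)\,\bar\psi\tilde Ht_R\nonumber\\
&+(2a^Z-a^W)(H^\dagger i\overleftrightarrow D_\mu H)(\bar\psi\gamma^\mu\Psi)\nonumber\\
&-a^W(H^\dagger i\overleftrightarrow D^I_\mu H)(\bar\psi\tau^I\gamma^\mu\Psi)\nonumber\\
&+a^{(1)}(\bar\psi\gamma^\mu\Psi)(\bar t_R\gamma_\mu t_R)\nonumber\\
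&+a^{(8)}(\bar\psi\gamma^\mu T^a\Psi)(\bar t_R\gamma_\mu T^at_R)+{\rm h.c.}
\label{eq:L}
\end{align}
For $\chi=R$, the dipole and Yukawa operators are the Hermitian conjugates of those with $(\psi,t_R)\to(\Psi,q_R)$. In the current operators one replaces $(\psi,\Psi,t_R)\to(q_R,t_R,\Psi)$ and sets $a^W=0$. Each coefficient multiplies the term that annihilates the top quark. The dipole couplings of \cite{DFK} are
\begin{equation}
b^\gamma=b^B+b^W,\qquad b^Z=c_W^2b^W-s_W^2b^B,
\end{equation}
so that $b^W=b^Z+s_W^2b^\gamma$.

No other dimension-six operator contributes at one loop. A contributing operator must change the flavor from $t$ to $q$. Those with a single right-handed down quark or lepton of a given flavor need a light Yukawa coupling to close the loop. A fermion loop formed from vector currents vanishes for an on-shell photon unless it contains a mass insertion. This leaves only the two four-quark operators shown.

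We write the amplitude for $t(p)\to q(p')\gamma(k,\varepsilon)$ as
\begin{equation}
\mathcal M=\frac{2ev}{\Lambda^2}\,F\;\bar u(p')\,\se\sk\,P\,u(p),
\label{eq:M}
\end{equation}
with $F=b^\gamma$ at tree level. Here $P=P_R$ for $\chi=L$, $P=P_L$ for $\chi=R$, and $\bar P=1-P$. The charges are $Q=2/3$ and $Q_d=-1/3$. With $g_L=\frac12-Qs_W^2$ and $g_R=-Qs_W^2$, we set $(\kappa,\bk)=(g_L,g_R)$ for $\chi=L$ and $(g_R,g_L)$ for $\chi=R$. The symbol $\delta_L$ ($\delta_R$) is one for $\chi=L$ ($R$) and zero otherwise.

{\bf Operator renormalization.} We work in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$. The couplings in eq.~(\ref{eq:L}) are defined in the $\overline{\rm MS}$ scheme, masses are on shell, and $v^{-2}=\sqrt2G_F$. The external photon is treated as a background field, with a 't~Hooft--Feynman gauge fixing covariant under it~\cite{BFM}. There is then no $\gamma W^\pm G^\mp$ vertex and no $\gamma$--$Z$ mixing at $k^2=0$. The product $eA_\mu$ is not renormalized, so the coupling in eq.~(\ref{eq:M}) is $\alpha=\alpha(0)$.

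The poles of our diagrams are removed by the counterterm corresponding to
\begin{align}
16\pi^2\frac{db^\gamma}{d\ln\mu}={}&\Big(\frac{61}{36}g_1^2-\frac94g_2^2\Big)b^B+\Big(\frac74g_2^2-\frac{19}{36}g_1^2\Big)b^W\nonumber\\
&+y_t^2\Big[5\delta_Lb^\gamma+\delta_R\Big(\frac72b^\gamma+2b^B\Big)\Big].
\label{eq:RG}
\end{align}
This agrees with \cite{RGE} once the running of $g_{1,2}$ is taken out. It is to be added to the QCD evolution of \cite{DFK}.

The bare vacuum expectation value, defined by vanishing tadpoles, is $v(1+\Delta r_0/2)$. Muon decay gives~\cite{Sirlin}
\begin{equation*}
\Delta r_0=\frac{\Sigma_T^W(0)}{m_W^2}+\frac{g_2^2}{16\pi^2}\Big[4L_W+6+\frac{7-4s_W^2}{2s_W^2}\ln c_W^2\Big],
\end{equation*}
where $\Sigma^W_T$ is the SM $W$ self-energy in the Feynman gauge and $L_X=\ln(\mu^2/m_X^2)$. Here and in the rest of the main text the ultraviolet poles are omitted. Define
\begin{equation}
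N=\frac{m^2}{16\pi^2v^2},\quad r_X=\frac{m_X^2}{m^2},\quad A_X=r_X(L_X+1).
\end{equation}
Inserting $\Sigma_T^W(0)$ from \cite{Sirlin} gives
\begin{align}
\frac{\Delta r_0}{N}={}&3-r_W-\frac{r_Z+r_h}{2}-6A_t+12A_W\label{eq:dr}\\
&+3r_W\frac{A_h-A_W}{r_h-r_W}+(4r_Z-7r_W)\frac{A_Z-A_W}{r_Z-r_W}.\nonumber
\end{align}

The remaining results use a few functions of a boson mass ratio $r$. Let $L_r=L_t-\ln r$ and $\theta=\arccos(\sqrt r/2)$. Loops containing a top quark involve
\begin{align}
B_0&=L_t+1-\frac{r\ln r}{r-1},\nonumber\\
\beta&=1+\frac{r\ln r}{r-1}-\frac r2\ln r-\sqrt{r(4-r)}\,\theta,\nonumber\\
B'&=(3-r)\sqrt{\frac r{4-r}}\,\theta-1-\frac{1-r}2\ln r,\nonumber\\
C&=2\theta^2-\frac{\pi^2}6-{\rm Li}_2(1-r),\label{eq:fun}\\
J&=\tfrac12[B_0+(2-r)\beta],\nonumber\\
J'&=\tfrac12[(2-r)B'+(r-1)\beta].\nonumber
\end{align}
Loops containing only massless quarks involve, with $r\to r-i0$,
\begin{align}
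\hat\beta&=1+(r-1)\ln(1-1/r),&\hat C&={\rm Li}_2(1/r),\nonumber\\
\hat J&=\tfrac12[L_r+1+(1-r)\hat\beta],&\hat J'&=r\hat\beta-\tfrac12.
\label{eq:funhat}
\end{align}
A subscript $X$ means $r=r_X$. The weak parts of the on-shell field renormalization constants, for the chiralities entering the dipole, are
\begin{align}
\frac{\delta Z_q}N={}&-4r_Z\kappa^2(L_Z-\tfrac12)-2\delta_Lr_W(L_W-\tfrac12),\nonumber\\
\frac{\delta Z_t}N={}&4r_Z\big[\bk^2(1-2J)-2(\kappa^2+\bk^2)J'+8\kappa\bk B'\big]_Z\nonumber\\
&-[J+2J'-2B']_Z-[J+2J'+2B']_h\label{eq:Z}\\
&+{\rm Re}\big[2\delta_Rr(1-2\hat J)-2\delta_L\hat J-(2+4r)\hat J'\big]_W.\nonumber
\end{align}

{\bf Matrix element corrections.} Our main result is the weak one-loop form factor $F=b^\gamma+N\mathcal A$, with
\begin{align}
\mathcal A={}&b^\gamma\,(K-2\delta_R\hat J_W)\nonumber\\
&+4r_ZQ\,b^Z\,[\bk T_1+\kappa T_2+\kappa U_L]_Z\nonumber\\
&+4b^W\big[r\,(Q_dU_\chi+W_\chi-4L_r)+\delta_R\hat J\,\big]_W\nonumber\\
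&+\frac vm\big[4r_ZQ\,a^ZY_Z+4r_Wa^WY_W\big]\nonumber\\
&+\frac vm Q\,(a^{(1)}+C_Fa^{(8)})+\frac{v^2}{m^2}Q\,a^hY_h .
\label{eq:main}
\end{align}
The correction to the photon dipole vertex is
\begin{align}
K={}&4r_Z\kappa^2V_Z-[B_0+\beta+J]_h+[B_0+\beta-J]_Z\nonumber\\
&+(\delta Z_q+\delta Z_t+\Delta r_0)/(2N).
\label{eq:K}
\end{align}
The dipole loop functions are
\begin{align}
V&=2(1+L_r-B_0-\beta)-\tfrac12\ln^2r-2\theta^2,\nonumber\\
T_1&=-2B_0+r\beta+\tfrac12,\nonumber\\
T_2&=4C+(3r-4)\beta-\tfrac32,\nonumber\\
U_L&=-2L_r-2+2(r-1)\hat\beta,\label{eq:dip}\\
U_R&=-2L_r-\tfrac32+(r-2)\hat\beta,\nonumber\\
W_L&=2L_r+2(1-r)(\hat C-\hat\beta),\nonumber\\
W_R&=2L_r-\tfrac12-r(\hat C-\hat\beta).\nonumber
\end{align}
The remaining functions, evaluated at $r_Z$, $r_W$ and $r_h$ respectively, are
\begin{align}
Y_Z={}&\kappa\big[C+(r-2)\beta-1-(1-r)\hat\beta\big]+2\bk\beta\nonumber\\
&+(\kappa-\bk)(2r\beta-1)/(4r),\nonumber\\
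Y_W={}&(1-r)(\hat C-\hat\beta)+\tfrac12-Q_d\big[\tfrac12+(1-r)\hat\beta\big],\nonumber\\
Y_h={}&C+\tfrac12(r-2)\beta-\tfrac14.
\label{eq:Y}
\end{align}
Up to normalization, $Y_h$ is the function of \cite{Cordero}. The four-quark term is the analog of the scheme dependent shift familiar from $b\to s\gamma$~\cite{BMMP}.

Photon loops are infrared divergent and must be combined with $t\to q\gamma\gamma$, which we include without cuts. They follow from the QCD results of \cite{DFKlong} on replacing $C_F\alpha_s\to Q^2\alpha$ and $b^g\to b^\gamma/Q$. In units of $\alpha Q^2/4\pi$ there are three terms:
\begin{itemize}
\item The inclusive dipole correction is $\frac{16}3-\frac{4\pi^2}3-2L_t$.
\item The loop in which the dipole emits the virtual photon gives $2(-11+\frac{2\pi^2}3-4L_t)$.
\item The exchange of the two real photons gives $-\frac{25}3+\frac{2\pi^2}3$. This is the $r_Z\to0$ limit of the vector part of eq.~(16b) of \cite{DFKlong}. It enters once, rather than twice, because of the Bose factor.
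\end{itemize}
Their sum is
\begin{equation}
\delta_{\rm QED}=\frac{\alpha Q^2}{4\pi}\Big(\frac{2\pi^2}3-25-10L_t\Big).
\end{equation}
The width at NLO in all SM couplings is therefore
\begin{equation}
\Gamma=\Gamma_{\rm QCD}+\frac{\alpha m^3v^2}{\Lambda^4}\sum_\chi\Big[\delta_{\rm QED}|b^\gamma|^2+2N\,{\rm Re}(b^{\gamma*}\mathcal A)\Big].
\label{eq:rate}
\end{equation}
Here $\Gamma_{\rm QCD}$ is the tree-level plus NLO QCD width of \cite{DFK}, whose Born term is $\alpha m^3v^2\sum_\chi|b^\gamma|^2/\Lambda^4$.

\begin{table}
\caption{\label{tab:num}Coefficients $K_i$ in $\mathcal A=\sum_iK_ic_i$ at $\mu=m$, after eliminating $b^W$. The inputs are $m=172.5$, $m_W=80.37$, $m_Z=91.19$, $m_h=125.2$ and $v=246.22$~GeV, with $c_W=m_W/m_Z$. The imaginary part of the $b^\gamma$ coefficient does not enter eq.~(\ref{eq:rate}) and is omitted.}
\begin{tabular}{lcc}
\hline\hline
$c_i$&$\chi=L$&$\chi=R$\\ \hline
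$b^\gamma$&$-0.62$&$-1.45$\\
$b^Z$&$0.31+3.44i$&$3.29+5.04i$\\
$a^Z$&$-0.86-0.61i$&$0.80+0.26i$\\
$a^W$&$2.67+3.07i$&--\\
$a^h$&$0.33$&$0.33$\\
$a^{(1)}+C_Fa^{(8)}$&$0.95$&$0.95$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:num} lists the coefficients at $\mu=m$, where $2N=0.622\%$ and $\delta_{\rm QED}=-0.48\%$. For a pure photon dipole the width changes by $-0.86\%$ ($\chi=L$) or $-1.38\%$ ($\chi=R$). The electroweak correction to $t\to bW$ in the $G_F$ scheme is $+1.7\%$~\cite{tbW}. It has the opposite sign, so the two effects add in the branching ratio:
\begin{equation}
\frac{\delta Br}{Br}\Big|_{\rm EW}=-2.5\%\ \ (L),\qquad-3.1\%\ \ (R).
\end{equation}
In this scheme they are six to eight times larger than the NLO QCD correction. The other couplings enter through interference. For example, $b^Z=b^\gamma$ adds $2.0\%$ for $\chi=R$.

The imaginary parts arise from on-shell intermediate states of a massless quark and a $W$ or $Z$. For the antitop the couplings $c_i$ are conjugated while the $K_i$ are not. For a single chirality, the electroweak contribution to the CP asymmetry is thus
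\begin{equation}
\frac{\Gamma-\bar\Gamma}{\Gamma+\bar\Gamma}=-2N\sum_i{\rm Im}K_i\;{\rm Im}\frac{c_i}{b^\gamma}.
\end{equation}
The coefficient of ${\rm Im}(b^Z/b^\gamma)$ is $-2.1\%$ ($L$) or $-3.1\%$ ($R$). In QCD an asymmetry requires a gluonic dipole~\cite{DFK}, whereas this one is present for $b^g=0$.

A gluon couples to the quark lines as the photon does, but not to the $W$. The weak correction to the $t\to qg$ form factor, $F^g=b^g+N\mathcal A^g$, therefore follows from eq.~(\ref{eq:main}) in three steps:
\begin{itemize}
\item Replace $b^\gamma\to b^g$ in the first line, and $C_F\to-1/6$.
\item Set the explicit charges $Q$ and $Q_d$ to one, leaving $\kappa$ and $\bk$ unchanged.
\item Keep only the terms that were proportional to $Q_d$ in the third line and in $Y_W$.
\end{itemize}

In summary, eqs.~(\ref{eq:main}) and (\ref{eq:rate}) extend the prediction for $t\to q\gamma$ from NLO in QCD to NLO in all SM interactions. The near absence of radiative corrections to the branching ratio does not survive this step. The decay also depends, with calculable phases, on the $Z$, Higgs and four-quark FCNC couplings. We have not treated $t\to qZ$, terms of relative order $\alpha\alpha_s$, or the effect of isolation cuts on $\delta_{\rm QED}$.

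\onecolumngrid
\appendix
\section*{Appendix: Derivation of the form factor}

We set $m=1$ and strip off the factor $v/\Lambda^2$. We write $L(\Delta)=1/\epsilon-\ln(\Delta/\mu^2)$, with the $\overline{\rm MS}$ constants absorbed in $\mu$. All contributions below are to $16\pi^2F$. To pass to $N\mathcal A$, use $g_2^2=4r_W/v^2$ and $g_Z^2=4r_Z/v^2$.

{\bf Vertices.} Let $P\gamma_5=\eta P$, so that $\eta=2(\kappa-\bk)$, and let $q'$ be the doublet partner of $q$. The electroweak dipole vertices that enter at one loop are
\begin{align}
&\bar q\sigma^{\mu\nu}Pt\Big[\Big(1+\frac{h-i\eta G^0}v\Big)eb^\gamma F_{\mu\nu}+g_Zb^ZZ_{\mu\nu}+2ig_2^2b^WW^+_\mu W^-_\nu\Big]\nonumber\\
&+\sqrt2g_2b^W\big[\delta_L\,\bar q'\sigma^{\mu\nu}Pt\,W^-_{\mu\nu}+\delta_R\,\bar q\sigma^{\mu\nu}Pb\,W^+_{\mu\nu}\big]
+\delta_R\frac{\sqrt2}v(b^W-b^B)\,e\,\bar q\sigma^{\mu\nu}Pb\,G^+F_{\mu\nu}.
\end{align}
The derivatives in $W^\pm_{\mu\nu}$ are electromagnetically covariant. The other dipole vertices either need a light Yukawa coupling or have two quantum bosons that cannot be contracted in this gauge. The SM Yukawa vertices are $(-h\,\bar tt+iG^0\bar t\gamma_5t)/v+\sqrt2(\bar b_Lt_RG^-+{\rm h.c.})/v$. A $W^+$ with momentum $B$ and index $\mu$ emits the photon, leaving index $\nu$, through the vertex $2ie\mathcal V^{\mu\nu}$, where
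\begin{equation}
\mathcal V^{\mu\nu}=\varepsilon\cdot B\,g^{\mu\nu}+k^\mu\varepsilon^\nu-k^\nu\varepsilon^\mu .
\end{equation}

The current operators give $va^Zg_Z(Z_\mu-\partial_\mu G^0/m_Z)\bar q\gamma^\mu\bar Pt$ and $va^W(g_2/\sqrt2)(\bar q\slashed W^+P_Lb+\bar q'\slashed W^-P_Lt)$. By the equations of motion the $G^0$ term becomes $-i(va^Zg_Z/m_Z)G^0\bar qPt$. The charged Goldstone boson drops out, since a loop with the top Yukawa coupling at one end has a conserved massless current at the other. The Higgs coupling is $va^hh\,\bar qPt$.

{\bf Photon emitted at the dipole vertex.} In this class each diagram is proportional to $\se\sk$. Put $B=p-l$ and $A=p'-l$. Assign Feynman parameters $x,y,z$ to the lines with momenta $B,A,l$, and let $w=x+y=1-z$.

For $Z$ exchange between $t$ and $q$, the numerator is $\kappa\gamma^\alpha\sA\se\sk P(\sB+1)\gamma_\alpha(\bk P+\kappa\bar P)$. After the shift $l\to l+xp+yp'$, the term quadratic in $l$ carries $(d-4)^2$ and drops out. The finite term without the top mass vanishes, and the mass term equals $2z\kappa^2\se\sk P$. The diagram gives $g_Z^2\kappa^2b^\gamma V$, with
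\begin{equation}
V=-2\int\frac{dx\,dy\;z}{xw+zr}=-2\int_0^1dw\,\frac{1-w}w\ln\frac{1-w+w^2/r}{1-w}.
\end{equation}
Now $1-w+w^2/r=(1-w\xi)(1-w\bar\xi)$, with $\xi=e^{i\theta}/\sqrt r$ and $\xi+\bar\xi=1$. The reflection formula for ${\rm Li}_2(\xi)+{\rm Li}_2(\bar\xi)$ then gives $V$ as in eq.~(\ref{eq:dip}).

For two-point loops take $z=1-x$ and $L=L(xm_f^2+zr-xzp^2)$, where $m_f$ is the internal quark mass. At $p^2=1$ and $m_f=1$, the finite parts are
\begin{equation}
\int dx\,L=B_0+\beta,\qquad\int dx\,zL=J,\qquad\partial_{p^2}\!\int dx\,L=B',\qquad\partial_{p^2}\!\int dx\,zL=J'.
\end{equation}
For $m_f=0$ the second and fourth become $\hat J$ and $\hat J'$. A scalar joining the dipole vertex to the incoming top gives
\begin{equation}
h:\ -\frac{b^\gamma}{v^2}\int dx\,(1+z)L,\qquad G^0:\ \frac{b^\gamma}{v^2}\int dx\,xL,\qquad G^\pm:\ \delta_R\frac{2(2b^W-b^\gamma)}{v^2}\int dx\,zL .
\end{equation}

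Write the inverse propagator as $\spp-1-\Sigma$. The contributions to $16\pi^2\Sigma$ are:
\begin{itemize}
\item a vector with couplings $\lambda_{L,R}$: $\int dx\,[(2-d)z\spp(\lambda_L^2P_L+\lambda_R^2P_R)+d\lambda_L\lambda_Rm_f]L$;
\item $h$ (upper sign) and $G^0$ (lower sign): $-v^{-2}\int dx\,(z\spp\pm1)L$;
\item $G^\pm$: $-2v^{-2}\int dx\,z\spp P_RL$.
\end{itemize}
For $\Sigma=\spp(\Sigma_LP_L+\Sigma_RP_R)+\Sigma_S$, the on-shell constant is $\delta Z_t=\Sigma_P+\partial_{p^2}(\Sigma_L+\Sigma_R+2\Sigma_S)$. The constant $\delta Z_q$ is the vector term at $p^2=m_f=0$. This gives eqs.~(\ref{eq:Z}) and (\ref{eq:K}) and the $\hat J$ terms in eq.~(\ref{eq:main}).

{\bf Closed loops.} To first order in the background field, $\langle W^+_\mu W^-_\nu\rangle=2ieF_{\mu\nu}L(r_W)/16\pi^2$. The $W^+W^-$ dipole vertex therefore gives $-4g_2^2b^WL(r_W)$. In the four-quark loop, the top mass insertion gives $\gamma^\mu\se\sk\gamma_\mu=-2\epsilon\,\se\sk$ times a simple pole. The result is $Q(a^{(1)}+C_Fa^{(8)})/v$.

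{\bf Photon emitted from an internal line.} On shell,
\begin{equation}
\bar u\se\sk Pu=\bar u\se\bar Pu-2(\varepsilon\cdot p)\,\bar uPu .
\end{equation}
Emission from the external legs produces only the first structure. By gauge invariance, $F$ is then $-1/(4e)$ times the coefficient of $(\varepsilon\cdot p)\bar uPu$ in the irreducible diagrams, as in the textbook treatment of $\mu\to e\gamma$~\cite{CL}. We find this coefficient by moving $\spp'$ to the left and $\spp$ to the right, using $2p\cdot p'=1$ and $\varepsilon\cdot p'=\varepsilon\cdot p$.

Let the emitting line have mass squared $a$ and momentum $B\to A$. Let the other line have mass squared $a+\delta$ and momentum $l$. After the shift $l\to l+xp+yp'$, the coefficient has the form $n_0+n_2\,l^2/d$. The diagram equals its coupling factor times
\begin{equation}
\int dx\,dy\Big[\frac{n_0}{4\Delta}-\frac{n_2}8L(\Delta)\Big],\qquad\Delta=a+\delta z-xz-i0 .
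\label{eq:master}
\end{equation}
The numerators and their projections are
\begin{center}
\begin{tabular}{clll}
\hline\hline
&numerator&$n_0/4$&$n_2/8$\\ \hline
1&$[\sll,\gamma^\alpha]P\,X\gamma_\alpha(\bk P+\kappa\bar P)$&$-\bk[xz(2-x-2y)+m_f^2(2x+y)]$&$\bk[7-3x-6y-\epsilon(6-x-8y)]$\\
&&$\quad+\kappa m_f(4xz+xw+y)$&\\
2&$\gamma_\alpha\sA\se\sB[\gamma^\alpha,\sll]P$&$-xz(2-2x-y)$&$7-6x-3y-\epsilon(6-8x-y)$\\
3&$2[\sA,\gamma_\nu]\sll\gamma_\mu P\,\mathcal V^{\mu\nu}$&$-xw(2w-z)$&$1-9w+\epsilon(9w-3)$\\
4&$2\gamma_\nu\sll[\gamma_\mu,\sB]P\,\mathcal V^{\mu\nu}$&$xz(1-2z)+w(1-x)(2-z)$&$1-9w+\epsilon(9w-3)$\\
5&$\gamma^\alpha\bar P\,X\gamma_\alpha(\bk P+\kappa\bar P)$&$-\kappa(1-x)z+2\bk m_fz$&$0$\\
6&$2\gamma_\nu\sll\gamma_\mu\bar P\,\mathcal V^{\mu\nu}$&$w-xz$&$0$\\
7&$\eta PX\gamma_5$&$(xz-w)/2$&$0$\\
8&$-PX$&$(xz+w)/2$&$0$\\
\hline\hline
\end{tabular}
\end{center}
where $X=(\sA+m_f)\se(\sB+m_f)$, and $m_f=1$ in rows 7 and 8. In rows 1 and 3 the boson runs from the top quark to the dipole. In rows 2 and 4 it runs from the dipole to the light quark.

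For rows 1 and 2, use $[\sll,\gamma^\alpha]X\gamma_\alpha=2\sll\gamma^\alpha X\gamma_\alpha-2X\sll$, its mirror image, and $\gamma^\alpha\sA\se\sB\gamma_\alpha=-2\sB\se\sA+2\epsilon\sA\se\sB$. The pairs $(n_0;n_2)$ needed for $m_f=0$ are
\begin{align}
\sll\sB\se\sA&:\ \big(2xz(1-y);\ -12(1-y)+\epsilon(8-4y)\big),&\sll\sA\se\sB&:\ \big(-2xyz;\ 12y-4-4\epsilon y\big),\nonumber\\
\sB\se\sA\sll&:\ \big(2xz(1-x);\ -12(1-x)+\epsilon(8-4x)\big),&\sA\se\sB\sll&:\ \big(-2x^2z;\ 12x-4-4\epsilon x\big).
\end{align}
For rows 3 and 4, omit the overall factor 2 and split $\mathcal V$ into its first term and the rest. In row 3 these give $n_0=z(4xw-2xz)$ and $-(4xw-2xz)$. In row 4 they give $n_0=-z[4xz+2w(1-x)]$ and $2xz+4w(1-x)$. In both rows they give $n_2=(28z-8w)(1-\epsilon)$ and $-8(d-1)$. The photon in the covariant derivative of $W^\pm_{\mu\nu}$ adds $-\int dw\,wL(\Delta)$ to eq.~(\ref{eq:master}), taken at $y=0$ for row 3 and at $x=0$ for row 4.

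The complete list of these diagrams is
\begin{center}
\begin{tabular}{llll}
\hline\hline
coupling factor&row&$(a,a+\delta)$&result\\ \hline
$g_Z^2b^ZQ$&1&$(1,r_Z)$&$\bk T_1+\kappa T_2$\\
$g_Z^2b^ZQ\kappa$&2&$(0,r_Z)$&$U_L$\\
$g_2^2b^WQ_d$&2 ($\chi=L$); 1 with $\bk=1$ ($\chi=R$)&$(0,r_W)$&$U_\chi$\\
$g_2^2b^W$&4 ($\chi=L$); 3 ($\chi=R$)&$(r_W,0)$&$W_\chi$\\
$va^Zg_Z^2Q$&5&$(1,r_Z)$ and $(0,r_Z)$&first line of $Y_Z$\\
$va^Zg_Z^2Q(\kappa-\bk)/r_Z$&7&$(1,r_Z)$&second line of $Y_Z$\\
$va^Wg_2^2Q_d$&5 with $\kappa=1$&$(0,r_W)$&$Q_d$ term of $Y_W$\\
$va^Wg_2^2$&6&$(r_W,0)$&rest of $Y_W$\\
$a^hQ$&8&$(1,r_h)$&$Y_h$\\
\hline\hline
\end{tabular}
\end{center}
The $a^W$ factors include the two equal insertions, one at each end of the $W$ line.

{\bf Parameter integrals.} For $a=0$ we have $\Delta=z(r-x)$, so the $z$ integral is elementary. After one integration by parts, and dropping the poles,
\begin{gather}
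U_L=-2L_t-1+4\int_0^1dx\,(1-x)\ln(r-x),\qquad U_R=-2L_t-1+\int_0^1dx\,(3-2x)\ln(r-x).
\end{gather}
Row 5 reduces to $-\kappa\int dx\,(1-x)^2/(r-x)=-\kappa[\frac12+(1-r)\hat\beta]$. These follow in closed form from $\int dx\ln(r-x)=\ln r-\hat\beta$ and $\int dx\,x\ln(r-x)=\frac12\ln r-\frac12(r+1)\hat\beta+\frac14$.

For $a\ne0$, define $M_{ij}=\int dx\,dy\,x^iz^j/\Delta$ and $D=\Delta|_{y=0}=a+\delta z-z(1-z)$. The identities $\partial_x\Delta=-z$, $\partial_z\Delta=\delta-x$ and $xz=a+\delta z-\Delta$ imply
\begin{gather}
M_{0,j+1}=\int_0^1dz\,z^j\ln\frac{a+\delta z}D,\qquad M_{10}=\delta M_{00}-\int_0^1dz\ln\frac Da,\nonumber\\
M_{i+1,j+1}=aM_{ij}+\delta M_{i,j+1}-\frac{i!\,j!}{(i+j+2)!}.
\label{eq:rec}
\end{gather}
The starting value is $M_{00}=\int dz\,z^{-1}\ln[(a+\delta z)/D]$. For masses $(1,r)$ this gives $M_{00}=C$, $M_{01}=\beta$ and $M_{11}=C+(r-1)\beta-\frac12$. For masses $(r,0)$ it gives $M_{00}=\hat C$, $M_{01}=\hat\beta$ and $M_{11}=r(\hat C-\hat\beta)-\frac12$. Rows 5--8 then yield eq.~(\ref{eq:Y}).

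In rows 1, 3 and 4 we integrate $\ln\Delta$ by parts in $x$ at fixed $z$. Dropping the poles,
\begin{align}
T_1&=-2L_t+\tfrac32+\int dz\,(\tfrac52+2z-\tfrac92z^2)\ln D-M_{00}+M_{01}-M_{10}+M_{11}+4M_{12}+\tfrac12M_{21},\nonumber\\
T_2&=M_{00}-M_{01}+3M_{11},\nonumber\\
W_R&=2L_t-\tfrac32-\int dw\,(9w^2-2w)\ln D-2M_{10}-3M_{11}+6M_{12},\\
W_L&=2L_t-\tfrac74+\tfrac12\ln r-\int dw\,(9w^2-w)\ln D+2M_{00}-3M_{01}+M_{02}-2M_{10}-4M_{11}+6M_{12}.\nonumber
\end{align}
The moments $I_j=\int dz\,z^j\ln D$ follow by integrating the derivatives of $D\ln D$ and $zD\ln D$:
\begin{align}
2I_1&=(a+\delta)\ln(a+\delta)-a\ln a-\delta-(\delta-1)I_0,\nonumber\\
3I_2&=(a+\delta)\ln(a+\delta)-2(\delta-1)I_1-aI_0-\tfrac16-\tfrac\delta2 .
\end{align}
Here $I_0=L_t-B_0-\beta$ for masses $(1,r)$, and $I_0=\ln r-\hat\beta-1$ for masses $(r,0)$. Substituting these and eq.~(\ref{eq:rec}) gives eq.~(\ref{eq:dip}). This completes the derivation of eq.~(\ref{eq:main}).

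{\bf Checks.} (i) Including the photon loops, the ultraviolet poles have the coefficients
\begin{align*}
\text{external legs:}&\quad-\big[\tfrac38g_2^2+\tfrac{17}{72}g_1^2+y_t^2(\tfrac12\delta_L+\tfrac14\delta_R)\big]b^\gamma,\\
\text{vacuum expectation value:}&\quad\tfrac12(3g_2^2+g_1^2-3y_t^2)\,b^\gamma,\\
\text{scalar loops:}&\quad-y_t^2(\tfrac12\delta_Lb^\gamma+\delta_Rb^B),\\
\text{neutral dipoles, rows 1 and 2:}&\quad-\tfrac{10}9g_1^2b^B-\tfrac23g_2^2b^W,\\
\text{charged dipoles and closed $W$ loop:}&\quad(\tfrac83-4)\,g_2^2b^W .
\end{align*}
Their sum is $-\frac12$ times the right-hand side of eq.~(\ref{eq:RG}), as required by \cite{RGE}.

(ii) For $\kappa=\bk=1$ and $r\to0$, we find $T_1+T_2+U_L\to-4L_t-11+2\pi^2/3-2\pi i$. This is the gluonic dipole form factor in eq.~(22) of \cite{DFKlong}.

(iii) Rows 3 and 4 are tested by the QCD correction to $t\to qg$. Take a massless boson, put $\mu=1$, and factor out $\Gamma(1+\epsilon)$. An internal top quark adds $-z(1+3x)$ to $n_0/4$ in row 3. The integrals then have real parts
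\begin{equation*}
V=-\frac1{\epsilon^2}-\frac2\epsilon-4,\qquad W_R=-\frac1{\epsilon^2}-1,\qquad W_L=-\frac2{\epsilon^2}-\frac2\epsilon-4+\frac{4\pi^2}3 .
\end{equation*}
The color factors are $-1/6$ for $V$ and rows 1 and 2, $3/2$ for rows 3 and 4, and $C_F$ for the top leg, which gives $-3/(2\epsilon)-2$. The relative correction to the rate is $(\alpha_s/6\pi)\Gamma(1+\epsilon)(-13/\epsilon^2-12/\epsilon+17\pi^2/3-23)$. After renormalizing $b^g$ and $g_s$, this is eq.~(3) of \cite{ZL}, including its constant $55\pi^2/12-23$.

(iv) For $r\to\infty$, the parameter integrals give $T_1,U_\chi\to-2L_r-1$, $T_2\to0$ and $W_\chi\to2L_r-1$. They also give $rY_Z\to\bk-2\kappa/3$ and $rY_W\to5/12-Q_d/3$. Leptonic charges correspond to $Q=1$ and $Q_d=0$. The coefficient of $b^Z$ then becomes
\begin{equation*}
\frac{g_Z^2}2\Big[3-6c_W^2+4c_W^2\ln c_W^2+(12c_W^2-6)\ln\frac{m_Z^2}{\mu^2}\Big].
\end{equation*}
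This expression and the current operator terms agree with Table~3 of \cite{PS}, up to the sign conventions for the couplings.

For reference, Table~\ref{tab:num} uses $(\beta,C,B')_Z=(0.3437,0.8270,0.4311)$, $(\beta,C,B')_h=(0.2600,0.6867,0.3069)$, $\hat\beta_Z=0.3175+2.2636i$, $\hat\beta_W=-0.0043+2.4596i$ and $\hat C_W=1.8931+4.7988i$. These give $\Delta r_0=3.067N$, and $K=-0.925$ ($L$) or $0.421$ ($R$).

\end{document}
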